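# The price of replication at mirror sites: Tight bounds for any number of source nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A file of entropy $h$ is stored at $n$ source nodes and multicast with network coding, at a linear cost for storage and for flow. Huang, Ramamoorthy and Médard asked how much is lost when the source nodes may hold only uncoded pieces. They gave tight bounds for $n\le3$ and conjectured that the loss can be large when $n$ is large.

We determine the worst-case loss for every $n$. With arbitrary capacities and costs, the largest ratio of the two optimal costs is $\lfloor (n+1)^2/4\rfloor/n$. The largest additive gap is $\max_k (k-1)(n-k)/k$ times $h$ times the mean storage cost. For $n\le 6$ we find the exact worst-case gap for every vector of storage costs: it is $h/2$ times the sum of the $n-2$ smallest costs. This formula fails for every $n\ge7$, and we give a replacement that is tight for infinitely many $n$.

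**Index Terms:** Content distribution, fractional covers, minimum cost, network coding, replication.

## I. Introduction

The operator of a set of mirror sites pays for the data that the sites hold and for the traffic that they send. Uncoded storage is convenient, because a part of the file can be read without decoding the rest. Coded storage can be cheaper. Following Huang, Ramamoorthy and Médard [1], we allow network coding inside the network and compare two cases.

(i) *Subset sources:* a source node holds some of the pieces of the file.

(ii) *Coded sources:* a source node holds any function of the file.

Write $F_{\rm sub}$ and $F_{\rm cod}$ for the two optimal costs. Let the unit storage costs be $d_1\le\dots\le d_n$, and put $D_j=d_1+\dots+d_j$. It is shown in [1] that $F_{\rm sub}=F_{\rm cod}$ for $n=2$. For $n=3$ it is shown that $F_{\rm sub}-F_{\rm cod}\le d_1h/2$, and that this is tight. The growth of the gap with $n$ is left open there.

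A simple example shows that the gap does grow. Attach one terminal to each pair of source nodes. With coding, $h/2$ units per node suffice. Without it, each piece must be held by $n-1$ nodes. Our main task is to prove upper bounds that match examples of this kind on all networks.

### A. Main Contributions

*1) A characterization of the affine bounds.* For $\alpha\ge0$ and $\beta\ge1$, we show that $F_{\rm sub}\le\alpha hD_n+\beta F_{\rm cod}$ holds on all networks with $n$ source nodes if and only if
$$\alpha+\frac{\beta}{k}\ \ge\ \frac{n-k+1}{n}\qquad(k=1,\dots,n).\tag{1}$$
In particular,
$$F_{\rm sub}\le c_nF_{\rm cod},\qquad F_{\rm sub}-F_{\rm cod}\le\gamma_n\,h\,\frac{D_n}{n},$$
with the best possible constants
$$c_n=\frac1n\Big\lfloor\frac{(n+1)^2}{4}\Big\rfloor,\qquad \gamma_n=\max_{1\le k\le n}\frac{(k-1)(n-k)}{k}=n-2\sqrt n+O(1).$$

*2) The gap for a given vector of storage costs.* For $2\le n\le6$ and every cost vector, the worst-case gap is exactly $hD_{n-2}/2$. The cases $n=2,3$ are the bounds of [1]. For larger $n$ we determine the best coefficient of $hD_{n-2}$ to within $O(n^{-3/2})$, and exactly when $n=2k^2+2$.

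Section II reviews related work. Section III introduces placements and states the theorem on which the general bounds rest. Section IV formulates the two problems, and Section V compares their costs. Section VI gives the extremal networks, and Section VII concludes. The placement theorem is proved in the Appendix.

## II. Background and related work

### A. Multicast from several source nodes

Lun et al. [2] expressed minimum cost coded multicast as a linear program. Jiang [3] included storage costs and showed that coded storage gains nothing on generalized tree networks. Bhattad et al. [4] treated networks in which some nodes may only route.

We take from [1] the model, the description of subset sources by nonnegative atom measures, and the idea of keeping the coded flows while changing the storage. For $n\ge4$, the bound in [1] is the value of a linear program that must be solved for each instance. We know of no earlier sharp bound for general networks with $n\ge4$. The first family of examples in Section VI consists of the familiar combination networks [5].

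### B. Fractional covers and couplings

Suppose that each terminal is joined directly to some source nodes by free edges of unlimited capacity. The subset problem is then a set covering problem, and the coded problem is its linear relaxation. Balas [6] proved that, with $n$ variables and unit costs, the ratio of these two optima is at most $c_n$, and that this is best possible. The constant $c_n$ and its optimality are therefore due to Balas.

Our upper bound allows arbitrary costs and capacities, and it holds at every node simultaneously. Capacities change the problem. They can force every set of source nodes to supply a prescribed fraction of the file, whereas covering constrains only the sets that must supply all of it.

A subset solution can also be viewed as a coupling of the terminals' normalized rate vectors. Makur and Singh [7], [8] give conditions under which a coupling can make the expected number of distinct values equal to its obvious lower bound. These correspond to situations with no gap, while we bound the gap in all situations. The two-node construction below is the interval argument familiar from maximal couplings.

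## III. Preliminaries

Let $S$ be a set of $n$ nodes. We write $y(U)=\sum_{i\in U}y_i$, $t^+=\max(t,0)$ and $t^-=(-t)^+$.

**Definition 1.** Let $y\in\mathbb R_{\ge0}^S$. A *$y$-placement* is a random set $B\subseteq S$ such that
$$\Pr(U\subseteq B)\le(1-y(U))^+\qquad\text{for all }U\subseteq S.$$
The *load* of node $i$ is $q_i=\Pr(i\notin B)$. The node is *exact* if $q_i=y_i$.

Think of the file as the unit interval, and of $B$ as the set of nodes that lack a uniformly random point. The definition says that the nodes of $U$ together store at least $\min(1,y(U))$ of the file.

**Definition 2.** A pair $(\alpha,\beta)$ is *$n$-admissible* if every $y\in\mathbb R^S_{\ge0}$ has a placement with $q_i\le\alpha+\beta y_i$ for all $i$.

**Theorem 1.** Every pair $\alpha,\beta\ge0$ that satisfies (1) is $n$-admissible.

*Proof:* See the Appendix. ∎

We use two elementary observations throughout.

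**(O1)** A mixture of $y$-placements is a $y$-placement. A placement on $J\subseteq S$ is also a placement on $S$, in which the nodes outside $J$ store everything.

**(O2)** In a block of length $w$, let one node store an initial segment of length $u_1$ and another a final segment of length $u_2$. Together they store $\min(w,u_1+u_2)$. Hence individual demands $g_1,g_2\le w$ and a joint demand $g_{12}\le w$ can be met with total storage $\max(g_1+g_2,g_{12})$. The amount above $g_1+g_2$ may be divided between the two nodes in any way.

Taking the whole file as the block, any two loads $q_i\in[\min(1,y_i),1]$ are attained by a two-node placement with $\Pr(|B|=2)=(1-q_1-q_2)^+$.

**Lemma 1 (composition).** Let $B_1$ be a $y$-placement on $J\subseteq S$, and let $\eta=1-y(B_1)$. Then $\eta>0$ almost surely. If, given $B_1$, the set $B_2$ is a $(y/\eta)$-placement on $S\setminus J$, then $B_1\cup B_2$ is a $y$-placement on $S$.

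*Proof:* A set $V\subseteq J$ with $y(V)\ge1$ has $\Pr(V\subseteq B_1)=0$. This gives $\eta>0$, and it settles the required inequality for every set containing such a $V$.

Now let $V\subseteq J$ with $y(V)<1$, and let $W\subseteq S\setminus J$. On the event $V\subseteq B_1$ we have $\eta\le1-y(V)$. Therefore
$$\Pr(V\subseteq B_1,\ W\subseteq B_2)\le(1-y(V))\Big(1-\frac{y(W)}{1-y(V)}\Big)^+=(1-y(V\cup W))^+.\qquad∎$$

**Lemma 2 (exact nodes).** Let $L\subseteq S$ with $y(L)\le1$. Cut the file into a block $0$ of length $w_0=1-y(L)$ and blocks $i\in L$ of lengths $y_i$. Let node $i\in L$ store just block $i$. Suppose that every $V\subseteq S\setminus L$ stores at least

- $\min(w_0,y(V))$ of block $0$, and
- $\min(y_i,(y(V)-w_0)^+)$ of each block $i\in L$.

Then the result is a $y$-placement.

*Proof:* For $L'\subseteq L$, the set $L'\cup V$ stores at least
$$y(L')+\min(w_0,y(V))+\min\big(y(L\setminus L'),(y(V)-w_0)^+\big)=\min(1,y(L'\cup V)).\qquad∎$$

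## IV. Problem Formulation

An instance consists of a directed graph with edge capacities $C_e$ and edge costs $f_e\ge0$, source nodes $S=\{1,\dots,n\}$ with storage costs $0\le d_1\le\dots\le d_n$, a set of terminals, and a file of entropy $h>0$. As in [1], the file is arbitrarily divisible. We consider only feasible instances.

Add a virtual node $s^*$ with an edge to each source node. In both problems, each terminal $t$ receives a flow $x^{(t)}$ of value $h$ from $s^*$, with $x_e^{(t)}\le z_e\le C_e$ on the original edges. Let $R_i^{(t)}$ be the flow on the edge $(s^*,i)$.

### A. Coded Sources Case

Node $i$ stores an amount $z_i\ge\max_tR_i^{(t)}$. The value $F_{\rm cod}$ is the minimum of $\sum_ef_ez_e+\sum_id_iz_i$. This is CODED-MIN-COST in [1].

### B. Subset Sources Case

For each nonempty $A\subseteq S$, the atom measure $\mu(A)\ge0$ is the amount of the file held by exactly the nodes of $A$. These amounts sum to $h$, and the nodes of $U$ jointly hold
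$$H(X_U)=\sum_{A:\,A\cap U\ne\emptyset}\mu(A).$$
Since $R^{(t)}(S)=h$, the Slepian–Wolf constraints of [1] are equivalent to
$$R^{(t)}(U)\le H(X_U)\qquad\text{for all }t\text{ and all }U\subseteq S.\tag{2}$$
The value $F_{\rm sub}$ is the minimum of $\sum_ef_ez_e+\sum_id_iH(X_i)$ subject to (2). This is SUBSET-MIN-COST in [1].

**Claim 1.** Take a coded solution and put $y_i=\min(1,z_i/h)$. Every $y$-placement gives a subset solution with the same flows and with $H(X_i)=hq_i$.

*Proof:* We have $R_i^{(t)}\le hy_i$. Hence $y(S)\ge1$, and $B\ne S$ almost surely. Set $\mu(A)=h\Pr(B=S\setminus A)$. Then
$$H(X_U)=h\big(1-\Pr(U\subseteq B)\big)\ge h\min(1,y(U))\ge R^{(t)}(U).\qquad∎$$

## V. Cost comparison of the two cases

### A. Affine bounds

**Theorem 2.** Let $\alpha\ge0$ and $\beta\ge1$. The inequality
$$F_{\rm sub}\le\alpha hD_n+\beta F_{\rm cod}$$
holds for all instances with $n$ source nodes if and only if (1) holds. When (1) holds, every coded solution can be replaced by a subset solution with the same flows and with $H(X_i)\le\alpha h+\beta z_i$ at every node.

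*Proof:* If (1) holds, Theorem 1 and Claim 1 give the replacement. Apply it to an optimal coded solution. The flow cost is unchanged and $\beta\ge1$, so the inequality follows.

Conversely, Claim 3 in Section VI gives, for each $k$, an instance with unit storage costs, $F_{\rm cod}=hn/k$ and $F_{\rm sub}\ge h(n-k+1)$. On this instance the inequality implies the $k$-th condition in (1). ∎

**Corollary 1.** Every instance satisfies $F_{\rm sub}\le c_nF_{\rm cod}$ and $F_{\rm sub}-F_{\rm cod}\le\gamma_nhD_n/n$. For every $n$, each bound is attained by an instance with unit storage costs.

*Proof:* For $\alpha=0$, condition (1) reads $\beta\ge\max_kk(n-k+1)/n=c_n$. For $\beta=1$, it reads $\alpha\ge\gamma_n/n$. The instances of Claim 3, with the maximizing $k$, give equality. ∎

The first values are as follows.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $c_n$ | 1 | 4/3 | 3/2 | 9/5 | 2 | 16/7 | 5/2 | 25/9 |
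| $\gamma_n$ | 0 | 1/2 | 1 | 3/2 | 2 | 8/3 | 10/3 | 4 |

### B. Unequal storage costs

The three-node bound of [1] does not involve the two largest costs. We show that this feature persists for all $n$, beginning with a construction on four nodes.

**Claim 2.** Let $S=\{a,b,1,2\}$ and $y_a,y_b\le1$. There is a $y$-placement in which $a$ and $b$ are exact, $q_1\le2y_1$ and $q_2\le2y_2$.

*Proof:* Put $u=y_1+y_2$. We cut the file into blocks and place demands on nodes $1$ and $2$ in each block. Let $m_i$ be the sum over the blocks of the individual demands on node $i$. Let $T$ be the sum over the blocks of $\max(g_1+g_2,g_{12})$. By (O2), it suffices to show that $m_i\le2y_i$ and $T\le2u$.

If $y_a+y_b\le1$, use the demands of Lemma 2 with $L=\{a,b\}$. Then
$$m_i\le\min(w_0,y_i)+2(y_i-w_0)^+\le2y_i,$$
$$T\le\min(w_0,y_1)+\min(w_0,y_2)+2(u-w_0)^+\le2u.$$

If $y_a+y_b>1$, use three blocks, of lengths $w_1=1-y_b$, $w_2=1-y_a$ and $w_3=1-w_1-w_2$. Node $a$ stores blocks 1 and 3, and node $b$ stores blocks 2 and 3. From each $V\subseteq\{1,2\}$, demand respectively
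$$\min(w_1,y(V)),\qquad\min(w_2,y(V)),\qquad\min\big(w_3,(y(V)-w_1-w_2)^+\big).$$
The sum of these demands is at least $\min(1,y(V))$. The set $V\cup\{a\}$ stores at least $y_a+\min(w_2,y(V))=\min(1,y_a+y(V))$, and likewise for $b$. The nodes $a$ and $b$ together store everything. So we have a placement. Finally,
$$m_i\le\min(w_1,y_i)+\min(w_2,y_i)+(y_i-w_1)^+\le2y_i,$$
$$T\le\sum_{i,j\in\{1,2\}}\min(w_j,y_i)+(y_1-w_1)^++(y_2-w_2)^+\le2u.\qquad∎$$

**Theorem 3.** Let $N=n-2$.

(a) If $2\le n\le6$, then $F_{\rm sub}-F_{\rm cod}\le\frac12hD_{n-2}$. For every cost vector, some network attains equality.

(b) If $n\ge8$, then
$$F_{\rm sub}-F_{\rm cod}\le\Big(1-\frac{\sqrt{2N}-1}{N}\Big)hD_{n-2}.$$

(c) For $1\le k\le N$ there is an instance with $D_{n-2}>0$ and
$$F_{\rm sub}-F_{\rm cod}\ge\Big(1-\frac{k-1}{N}-\frac1{2k}\Big)hD_{n-2}.$$

*Proof:* Take $y$ from an optimal coded solution as in Claim 1, and let $a,b$ be the two most expensive nodes. Suppose that a placement makes $a$ and $b$ exact and has $q_i\le y_i+\kappa$ at the other nodes. Then Claim 1 bounds the gap by $\kappa hD_{n-2}$.

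(a) Add dummy nodes with $y_i=0$ until there are four nodes besides $a$ and $b$. Choose two of these four uniformly at random and apply Claim 2, while the other two store everything. Each of the four has load at most $(1+2y_i)/2=y_i+\frac12$. Deleting the dummy nodes leaves a placement with $\kappa=\frac12$. Equality follows from Claim 3 with $k=2$.

(b) By (O2), there is a placement $B_1$ on $\{a,b\}$ in which both nodes are exact. For $\eta=1-y(B_1)$ we have
$$\mathbb E\,\eta=1-y_a(1-y_a)-y_b(1-y_b)\ge\tfrac12.$$
Let $\theta=\sqrt{2N}$ and $\tau=\theta\eta$. Since $N\ge6$, we have $\tau\le\theta\le(N+1)/2$. Thus the pair
$$(\alpha,\beta)=\Big(1-\frac{2\tau-1}{N},\ \frac{\tau^2}{N}\Big)$$
is nonnegative. It satisfies (1) with $N$ in place of $n$, because $k-2\tau+\tau^2/k\ge0$.

Given $B_1$, apply Theorem 1 with this pair to $y/\eta$ on the other $N$ nodes, and then apply Lemma 1. This gives
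$$1-q_i\ \ge\ \frac{\theta(2-\theta y_i)\,\mathbb E\,\eta-1}{N}.$$
If $y_i\le2/\theta$, the right side is at least $(\theta-1)/N-y_i$. If $y_i>2/\theta=\theta/N$, then $1-q_i\ge0>(\theta-1)/N-y_i$. So we may take $\kappa=1-(\theta-1)/N$.

(c) This is Claim 4 below. ∎

With $k=2$, the coefficient in (c) is $\frac34-\frac1N$. Hence the formula in (a) fails for every $n\ge7$.

The coefficients in (b) and (c) differ by $(k-\sqrt{N/2})^2/(kN)$. So (b) is best possible when $N=2k^2$, and its coefficient is always within $O(n^{-3/2})$ of the best one. For $n=7$, adding a dummy node gives (b) with $N=6$ in the coefficient.

## VI. Extremal networks

In this section each terminal is joined directly to a set $U$ of source nodes. Its incoming edges have cost zero, and their capacities sum to $h$. All flows are therefore forced. By (2), every atom of positive measure meets $U$.

**Claim 3.** Fix $1\le k\le n$. For each $k$-subset of $S$, attach a terminal to its nodes by edges of capacity $h/k$. Then, for every cost vector,
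$$F_{\rm cod}=\frac{hD_n}{k},\qquad F_{\rm sub}-F_{\rm cod}\ge\Big(1-\frac1k\Big)hD_{n-k}.$$
For unit costs this gives $F_{\rm sub}\ge h(n-k+1)$.

*Proof:* The coded optimum is $z_i=h/k$. In a subset solution, put $q_i=H(X_i)/h$, so that $1/k\le q_i\le1$. An atom that meets every $k$-set has at least $n-k+1$ nodes. Hence $q(S)\ge n-k+1$.

Let $r_i=1$ for $i\le n-k$ and $r_i=1/k$ otherwise, so that $r(S)=n-k+1$. Put $\delta=d_{n-k+1}$. Then
$$\sum_id_i(q_i-r_i)=\sum_i(d_i-\delta)(q_i-r_i)+\delta\big(q(S)-r(S)\big)\ge0,$$
because every term on the right is nonnegative. Thus $F_{\rm sub}\ge h\sum_id_ir_i$, which is the claim. ∎

**Claim 4.** Take $N$ source nodes of cost $1$ and two of cost $N$, and fix $1\le k\le N$. Attach one terminal to the two expensive nodes by edges of capacity $h/2$. For each expensive node and each $k$-set of cheap nodes, attach a terminal to the former with capacity $h/2$ and to each of the latter with capacity $h/(2k)$. Then $D_{n-2}=N$ and
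$$F_{\rm sub}-F_{\rm cod}\ge h\Big(N-k+1-\frac N{2k}\Big).$$

*Proof:* The forced flows give $F_{\rm cod}=hN+hN/(2k)$. Every atom of positive measure contains an expensive node. If it contains only one, it must meet every $k$-set of cheap nodes, so it contains at least $N-k+1$ of them. Whether it contains one expensive node or two, its cost per unit is at least $2N-k+1$. Hence $F_{\rm sub}\ge h(2N-k+1)$. ∎

## VII. Conclusions and Future work

We determined the worst-case cost of forbidding coded storage for any number of source nodes, both as a ratio and as an additive gap relative to the mean storage cost. Both grow linearly in $n$, and both are attained on combination networks. This confirms the conjecture of [1] in a sharp form. For at most six source nodes we found the exact worst-case gap for every cost vector.

For $n\ge7$ we have not determined the worst-case gap for each individual cost vector, and Theorem 3 leaves an $O(n^{-3/2})$ uncertainty in the coefficient of $hD_{n-2}$. Our extremal networks have many terminals, so sharp bounds in terms of both $n$ and the number of terminals would also be of interest.

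## Appendix: Proof of Theorem 1

Put $\ell_k(y)=k(2-(k+1)y)$. We aim for placements with
$$1-q_i\ge\ell_k(y_i)/n\qquad\text{for all }i.\tag{3}$$

Suppose that (3) can be achieved on every $m$-subset of $S$, with $m$ in place of $n$. Then it can be achieved on $S$: choose the subset uniformly at random and use (O1). We call this *sampling*.

The main step is to prove (3) for $n=2k$. We first treat nearly constant vectors $y$, and then reduce to that situation by induction.

### A. Nearly constant vectors

**Lemma 3.** Let $k\ge2$. A placement satisfying (3) exists in each of the following cases.

(a) $n\ge k+1$, and $\frac1{k+1}\le y_i\le\frac1k$ for all $i$.

(b) $n\ge k+2$, and $\frac{k-1}{k(k+1)}\le y_i\le\frac1k$ for all $i$.

*Proof:* By sampling, assume that $n=k+1$ in (a) and $n=k+2$ in (b). Put
$$e_i^*=1-\ell_k(y_i)/n-y_i,\qquad s=y(S)-1.$$
For a placement, write $e_i=q_i-y_i$. We need a placement with $e\le e^*$.

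The vectors $e$ form a polytope. By the separating hyperplane theorem, it suffices to find, for each weight vector $p\ge0$, a placement with $p\cdot e\le p\cdot e^*$.

(a) Here $s\ge0$ and $e_i^*=(k-1)(y_i-\frac1{k+1})\ge0$, so $e^*(S)=(k-1)s$. Let $a$ have the smallest weight, and apply Lemma 2 with $L=S\setminus\{a\}$. Since $y_a-w_0=s$, node $a$ needs at most $w_0+ks=y_a+(k-1)s$. All other nodes are exact. Thus $p\cdot e\le p_ae^*(S)\le p\cdot e^*$.

(b) Here
$$e_i^*=\frac{(k^2-2)y_i-(k-2)}{k+2}\ge0,$$
since $(k-1)(k^2-2)\ge(k-2)k(k+1)$. If $s\le0$, disjoint storage gives $e=0$. So assume $s>0$.

Let $b$ have the smallest weight and $a$ the second smallest, and put $L=S\setminus\{a,b\}$. We construct a placement in which the nodes of $L$ are exact and
$$e_a\le e^*(S\setminus\{b\}),\qquad e_a+e_b\le e^*(S).\tag{4}$$
This suffices, because then
$$p\cdot e=p_b(e_a+e_b)+(p_a-p_b)e_a\le p_be_b^*+p_ae^*(S\setminus\{b\})\le p\cdot e^*.$$

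Put $\delta_i=\frac1k-y_i\ge0$ and $v_i=s-y_i$. In the notation of Lemma 2,
$$w_0=\delta(L),\qquad y_a-w_0=v_b,\qquad y_b-w_0=v_a,\qquad y_a+y_b-w_0=s=\tfrac2k-\delta(S).$$
For $i\in L$ we have $v_b=\frac1k-\delta_a-\delta(L)\le y_i$, and likewise $v_a\le y_i$. The demands of Lemma 2 are therefore as follows.

- On block $0$, they are $w_0-v_b^-$ for $a$ and $w_0-v_a^-$ for $b$. The joint demand is at most their sum.
- On block $i\in L$, they are $v_b^+$ for $a$, $v_a^+$ for $b$, and $\min(y_i,s)=y_i-v_i^-$ jointly.

In each block, give $a$ exactly its own demand, and give $b$ the least amount permitted by (O2). Then $e_a=(k-1)v_b^+$, while
$$e^*(S\setminus\{b\})=\frac{(k^2-2)v_b+k}{k+2}=(k-1)v_b+\frac{k(1-v_b)}{k+2}.$$
This quantity is nonnegative and $v_b\le1$, so the first inequality in (4) holds.

For the second inequality, put $\xi=1-\frac{k(k+1)}{k+2}\delta(S)$. Direct summation gives
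$$y(S)+e^*(S)=2+\xi,\qquad v(S)=\tfrac{k+2}{k}\,\xi,$$
$$q(S)-2=-v_a^--v_b^-+\sum_{i\in L}\max\big(v_a^++v_b^+-y_i,\ -v_i^-\big).\tag{5}$$
We must show that (5) is at most $\xi$. Note that $v_a^++v_b^+\le s$, because $v_a\le s$, $v_b\le s$ and $v_a+v_b=s-w_0$.

Suppose first that $v_a^++v_b^+\le y_i$ for all $i\in L$. Then $v_a^++v_b^+\le\min(y_i,s)$, so every maximum in (5) equals its second entry. Hence
$$q(S)-2=-\sum_{i\in S}v_i^-\le\min(0,v(S))\le\xi.$$

Otherwise $v_a^++v_b^+>y_j$ for some $j\in L$. Since $v_a,v_b\le y_j$, both are positive. For every $i\in L$,
$$v_a+v_b-y_i=\tfrac1k-\delta(S)-\delta(L)+\delta_i\le\tfrac1k-\delta(S).$$
Taking $i=j$ shows that the right side is positive. So every maximum in (5) is at most $\frac1k-\delta(S)$, and $q(S)-2\le1-k\delta(S)\le\xi$. ∎

### B. An even number of nodes

**Lemma 4.** For $n=2k$ and every $y$, there is a placement with $q_i\le(k+1)y_i/2$ for all $i$. Equivalently, (3) can be achieved.

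*Proof:* We use induction on $k$. The case $k=1$ follows from (O2), so let $k\ge2$. Put $x_i=(k+1)y_i-1\ge-1$. The goal is $q_i\le(1+x_i)/2$.

Define $\varphi(x)=(1-x^2)/(k-x)$ for $x<1$, and $\varphi(x)=0$ for $x\ge1$. For $x<1$ we have $k\varphi(x)-1=x(1-kx)/(k-x)$. Therefore
$$\varphi(x)\le1/k\qquad\text{whenever }x\notin(0,1/k).\tag{6}$$

*Good pairs.* For two nodes $i,j$, take the placement $B_1$ of (O2) with loads $\min(1,(1+x_i)/2)$ and $\min(1,(1+x_j)/2)$. Let $\eta=1-y(B_1)$. Call the pair *good* if $\mathbb E[1/\eta]\le(k+1)/k$.

If a good pair exists, apply the induction hypothesis to $y/\eta$ on the other $2k-2$ nodes. By Lemma 1, each such node $m$ has load at most $\frac k2y_m\mathbb E[1/\eta]\le\frac{k+1}2y_m$, and we are done.

We show that each of the following conditions makes the pair good.

- (G1) $x_i+x_j\ge0$, and neither $x_i$ nor $x_j$ lies in $(0,1/k)$.
- (G2) $x_i+x_j\le-2/(k+2)$.
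- (G3) $x_i\le-1/k$ and $x_j\ge0$.

Under (G1) the two loads sum to at least $1$, so $|B_1|\le1$. Hence $\mathbb E[1/\eta]=1+(\varphi(x_i)+\varphi(x_j))/2$, and (6) applies.

Next suppose that $\sigma=-(x_i+x_j)>0$. Then $x_i,x_j<1$. The set $B_1$ equals $\{i,j\}$, $\{i\}$ and $\{j\}$ with probabilities $\sigma/2$, $(1+x_j)/2$ and $(1+x_i)/2$, respectively. So the pair is good exactly when
$$\frac{\sigma}{k-1+\sigma}+\frac{1+x_j}{k-x_i}+\frac{1+x_i}{k-x_j}\le\frac2k.$$
Clearing the positive denominators turns this into
$$k\sigma(\sigma^2+k\sigma-1)\ge x_ix_j\Lambda,\qquad\text{where }\Lambda=(3k-2)\sigma+2(k-1)^2.\tag{7}$$

Under (G2), inequality (7) follows from $x_ix_j\le\sigma^2/4$ and the identity
$$4k(\sigma^2+k\sigma-1)-\sigma\Lambda=\big((k+2)\sigma-2\big)(\sigma+2k).$$

Now assume (G3). If $x_i+x_j\ge0$, then $x_j\ge1/k$ and (G1) holds. If $k\sigma\ge1$, the left side of (7) is nonnegative and the right side is nonpositive. There remains the range $0<k\sigma<1$. Here $x_j\ge1/k-\sigma$, so $-x_ix_j\ge(1-k\sigma)/k^2$. Also
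$$\Lambda\ge\sigma\big(3k-2+2k(k-1)^2\big)=\sigma\big(k^3+(k-1)^2(k-2)\big)\ge k^3\sigma.$$
Therefore $-x_ix_j\Lambda\ge k\sigma(1-k\sigma)$, which implies (7).

*The remaining vectors.* Assume that no pair is good, and relabel the nodes so that $x_1\le\dots\le x_n$.

*Case 1: $x_1<-1/k$.* Since (G3) fails, $x_n<0$. Since (G2) fails, $x_1>-2/(k+2)$. This forces $k\ge3$, so $n\ge k+3$. All $y_i$ lie between $\frac{k}{(k+1)(k+2)}$ and $\frac1{k+1}$, so Lemma 3(b) applies with $k+1$ in place of $k$. Its conclusion implies (3), because
$$\ell_{k+1}(y_i)-\ell_k(y_i)=2-2(k+1)y_i\ge0.$$

*Case 2: $-1/k\le x_1$ and $x_n\le1/k$.* Lemma 3(b) applies directly, as $n\ge k+2$.

*Case 3: $-1/k\le x_1$ and $x_n>1/k$.* Since (G1) fails for each pair $\{i,n\}$, we have $0<x_i<1/k$ for all $i<n$. We mix two placements with equal probabilities.

In the first, node $n$ stores everything. Lemma 3(a) applies to the other $2k-1\ge k+1$ nodes and gives
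$$1-q_i\ge\frac{k(2-(k+1)y_i)}{2k-1}.$$

In the second, node $n$ has load $\min(1,x_n)$. This is a valid one-node placement, because $x_n-y_n=ky_n-1>0$. By (6), it has $\mathbb E[1/\eta]=1+\varphi(x_n)\le(k+1)/k$. On the other $2k-1$ nodes, apply the induction hypothesis and sampling to $y/\eta$. Lemma 1 gives
$$1-q_i\ge\frac{(k-1)\big(2-ky_i\,\mathbb E[1/\eta]\big)}{2k-1}\ge\frac{(k-1)(2-(k+1)y_i)}{2k-1}.$$

In the mixture, $1-q_i\ge1-(k+1)y_i/2$ for $i<n$, and $q_n\le(1+x_n)/2$. ∎

### C. An odd number of nodes

**Lemma 5.** For $n=2k+1$ and $\lambda=(k+1)^2/(2k+1)$, the pair $(0,\lambda)$ is $n$-admissible.

*Proof:* The case $k=0$ is trivial. For $k\ge1$, give node $1$ the load $\min(1,\lambda y_1)$, which is valid since $\lambda\ge1$. If $\lambda y_1\ge1$, then $\eta=1$. Otherwise
$$\mathbb E[1/\eta]=1+\frac{y_1(1-\lambda y_1)}{1-y_1}\le1+\frac1{2k+1},$$
where the inequality is equivalent to $((k+1)y_1-1)^2\ge0$.

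In either case, apply Lemma 4 to $y/\eta$ on the other $2k$ nodes. By Lemma 1, their loads are at most $\frac{k+1}2\cdot\frac{2k+2}{2k+1}\,y_i=\lambda y_i$. ∎

### D. Completion of the proof

By Lemma 4 and sampling, the pairs
$$P_k=\Big(1-\frac{2k}n,\ \frac{k(k+1)}n\Big),\qquad1\le k\le\lfloor n/2\rfloor,$$
are $n$-admissible. So is $P_0=(1,0)$, trivially. For odd $n$, Lemma 5 adds the pair $P_{(n+1)/2}=(0,(n+1)^2/(4n))$.

The first coordinates of $P_0,\dots,P_{\lceil n/2\rceil}$ decrease from $1$ to $0$. For $1\le k\le\lceil n/2\rceil$, both $P_{k-1}$ and $P_k$ satisfy the $k$-th condition in (1) with equality. By (O1), every point of the segment between them is admissible.

Now let $\alpha,\beta\ge0$ satisfy (1). If $\alpha\ge1$, the pair is trivially admissible. Otherwise, for some $k$, the segment from $P_{k-1}$ to $P_k$ contains a point $(\alpha,\beta')$. The $k$-th condition in (1) gives $\beta\ge\beta'$, so $(\alpha,\beta)$ is admissible. ∎
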